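\documentclass[reqno,11pt]{amsart}

\usepackage{amsthm,amssymb,amsmath}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\renewcommand{\SS}{{\mathbb S}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\hV}{\widehat V}
\newcommand{\ca}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\numberwithin{equation}{section}

\title[Graphs of Homogeneous Spaces]{A local characterization of the GKM graphs of homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a compact semisimple Lie group and $K$ a closed subgroup of
the same rank. The action of a maximal torus on $G/K$ gives rise to a
labelled graph. Guillemin, Holm and Zara computed this graph and asked
which labelled graphs arise in this way.

We answer their question by three conditions, each of which involves
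only a face of rank two and one more edge. No symmetry and no almost
complex structure is assumed: the Weyl group of $G$ is constructed from
the graph, and so is the maximal torus when the given torus is too
small. It follows that a GKM manifold without odd cohomology whose
faces of rank at most three are homogeneous has the real equivariant
cohomology ring of a homogeneous space. Rank two is not enough.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $V$ be a real vector space of finite dimension. A \emph{labelled
graph} over $V$ is a finite connected graph $\Gamma$, without loops but
possibly with multiple edges, in which each edge carries a non-zero
vector of $V$, defined up to sign. We require that these labels span
$V$ and that the labels of two edges at the same vertex be linearly
independent. We write $\Psi_x$ for the set of labels at the vertex $x$,
taken with both signs. The model is the graph of a GKM action of a
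torus $T$, with $V=\ft^*$.

Guillemin, Holm and Zara \cite{GHZ} showed that the homogeneous spaces
$G/K$ of non-zero Euler characteristic are GKM manifolds, and that
their graphs detect invariant almost complex and complex structures.
We call these graphs \emph{homogeneous}. They left open the problem of
recognizing homogeneous graphs among all labelled graphs, and referred
to \cite{Ho} for partial answers. We will solve this problem.

A \emph{face} of $\Gamma$ is a connected component of the subgraph
formed by the edges with labels in a given subspace of $V$. Its
\emph{rank} is the dimension of the span of its labels. The first
condition is the obvious one.
\begin{itemize}
\item[(H1)] Every face of rank two is homogeneous.
\end{itemize}
Such a face has a root system, determined by the face itself (see
Section~\ref{ssec:2.2}). Hence any two labels $\beta,\gamma\in\Psi_x$
have a \emph{Cartan integer} $\ca{\beta}{\gamma}_x$. A root of a face
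through $x$ which is not in $\Psi_x$ is said to be \emph{hidden} at
$x$. The other two conditions are imposed for every vertex $x$, every
face $F$ of rank two through $x$, with plane $P$, and every
$\alpha\in\Psi_x$ outside $P$.
\begin{itemize}
\item[(H2)] There is an inner product on $P\oplus\RR\alpha$ such that
$\ca{\beta}{\gamma}_x=2(\beta,\gamma)/(\gamma,\gamma)$ for all
$\beta,\gamma\in(\Psi_x\cap P)\cup\{\alpha\}$.
\item[(H3)] If $\rho$ is a root of $F$ hidden at $x$ and
$2(\alpha,\rho)/(\rho,\rho)=2$, then $\alpha-\rho\in\Psi_x$.
\end{itemize}
No compatibility between these inner products is required.

Local conditions cannot see whether the torus is maximal, so we have to
allow subtori. If $\widehat\Gamma$ is labelled over $\hV$ and
$\pi:\hV\to V$ is linear and onto, we can apply $\pi$ to the labels.
We call the result a \emph{generic projection} of $\widehat\Gamma$ if
every linearly independent set of at most three labels at a vertex
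remains independent.

\begin{theorem}\label{th:main}
A labelled graph is a generic projection of a homogeneous graph if and
only if it satisfies {\rm(H1)}, {\rm(H2)} and {\rm(H3)}. It is itself
homogeneous if and only if, in addition, the matrix of Cartan integers
at one vertex has rank $\dim V$.
\end{theorem}

The three conditions hold whenever all faces of rank at most three are
homogeneous. This gives a way of recognizing the cohomology of $G/K$
from the low rank strata of a torus action.

\begin{theorem}\label{th:manifold}
Let $M$ be a compact, connected, orientable GKM manifold with
$H^{odd}(M;\RR)=0$. Suppose that its graph satisfies {\rm(H1)--(H3)},
as it does if its faces of rank at most three are homogeneous. Then
there is a homogeneous space $G/K$ of equal rank on which $T$ acts,
through a maximal torus of $G$, with the same graph. Moreover
$$H^*_T(M;\RR)\simeq H^*_T(G/K;\RR)\quad\text{and}\quad
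H^*(M;\RR)\simeq H^*(G/K;\RR)$$
as rings, by isomorphisms which preserve the Pontryagin classes.
\end{theorem}

The criterion is especially simple for \emph{$3$-independent} graphs,
those in which the labels of any three edges at a vertex are
independent.

\begin{theorem}\label{th:symmetric}
For a $3$-independent graph $\Gamma$ the following are equivalent.
\begin{enumerate}
\item Every face of rank two is the graph of $S^4$, $\CC P^2$ or
$S^2\times S^2$, and no three edges at a vertex have independent labels
with $\ca{\alpha}{\beta}=\ca{\beta}{\gamma}=\ca{\gamma}{\alpha}=-1$.
\item $\Gamma$ is a generic projection of the graph of a space $G/K$,
where $G$ is simply laced and the Lie algebra of $K$ is the fixed
algebra of an inner involution.
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks:}

\begin{enumerate}
\item It helps to think of the Cartan integers as curvature. In
Section~\ref{sec:3} we show that the pointwise positivity condition
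(H2) forces them to be parallel, which is reminiscent of Mok's theorem
\cite{Mo}. In Section~\ref{sec:4} we show that a graph with parallel
Cartan integers has a transitive Weyl group, in the spirit of Cartan's
theorem and of Tits' local approach to buildings \cite{Ti}. These
results are analogies only, and are not used.

\item Kuroki \cite{K1} characterized the homogeneous torus manifolds.
Goertsches and Wiemeler classified the $3$-independent graphs arising
from positive curvature \cite{GW1}, and treated $4$-independent graphs
with small faces \cite{GW2}. Kuroki and Solomadin \cite{KS} studied the
independence of homogeneous graphs. The idea of enlarging the torus by
looking at all labellings with the same transport rule is due to Kuroki
\cite{K2}. The construction of a finite Weyl group from data of rank
two has a precedent in the characterization of $G/B$ among Fano
manifolds \cite{OSWW}.

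\item Neither (H2) nor (H3) can be dropped, and projections cannot be
avoided; see Section~\ref{sec:6}.
\end{enumerate}

Our results concern graphs and real cohomology. We do not prove that
the manifold in Theorem~\ref{th:manifold} is homotopy equivalent to a
homogeneous space, and the group $K$ we construct need not be
connected.

\section{Labelled Graphs and Root Systems}
\label{sec:2}

We use the standard facts about root systems in \cite[Chap.~VI]{Bo}.
For $\alpha\in\Psi_x$, the other end of the edge at $x$ with label
$\pm\alpha$ is denoted by $x\alpha$.

\subsection{The graph of $G/K$}

Let $\Delta$ be a reduced root system with Weyl group $W$, and let $H$
be any subgroup of $W$. The \emph{Weyl graph} $\Gamma(\Delta,H)$ has
vertex set $W/H$. For each pair of roots $\pm\alpha$ and each pair of
distinct vertices $\{x,s_\alpha x\}$, it has an edge with label
$\pm\alpha$. We regard it as labelled over the span of its labels. Put
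$$\Delta_H=\{\alpha\in\Delta\;;\;s_\alpha\in H\}\;.$$
The labels at the identity coset are the roots outside $\Delta_H$.

By \cite[Section~2.2]{GHZ}, the graph of $G/K$ is
$\Gamma(\Delta_G,W_K)$, and $\Delta_{W_K}=\Delta_K$. For disconnected
$K$ we take $W_K$ to be the image of $K\cap N(T)$ in $W_G$, and we
assume that the invariant surfaces are spheres and not projective
planes, which is automatic if $G/K$ is orientable. The set $\Delta_K$
is \emph{closed}: a root which is the sum of two of its elements
belongs to it.

Conversely, suppose $\Delta_H$ is closed. Let $G$ be the compact
adjoint group with roots $\Delta$. Let $K$ be generated by the
connected subgroup of maximal rank with roots $\Delta_H$ and by the
preimage of $H$ in $N(T)$. Then $G/K$ has graph $\Gamma(\Delta,H)$.
Thus \emph{the homogeneous graphs are the Weyl graphs with $\Delta_H$
closed}.

The face of $\Gamma(\Delta,H)$ through $x$ in a subspace $U$ is the
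orbit of $x$ under the Weyl group of $\Delta\cap U$. Hence faces of
homogeneous graphs are homogeneous.

\subsection{Faces of rank two}
\label{ssec:2.2}

Assume (H1). Let $F$ be a face of rank two through $x$, with plane $P$.
For $\alpha\in\Psi_x\cap P$, the reflection $s_\alpha$ carries
$\Psi_x\cap P$ to $\Psi_{x\alpha}\cap P$. No other reflection of $P$
with root $\alpha$ does so, since the quotient of two of them would be
a transvection preserving a finite spanning set. So $s_\alpha$ depends
only on $F$, and we define the Cartan integers by
$$s_\alpha\beta=\beta-\ca{\beta}{\alpha}_x\,\alpha\;.$$
The labels at $x$ generate a reduced root system $R_F\subset P$, which
is the same at all vertices of $F$. Its Weyl group acts on $F$. For
$\rho\in R_F$,
\begin{equation}\label{eq:action}
s_\rho x=x\rho\ \text{ if }\rho\in\Psi_x\;,\qquad
s_\rho x=x\ \text{ if $\rho$ is hidden at $x$}\;.
\end{equation}

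The hidden roots form a root subsystem, and its complement generates
$R_F$. Counting roots up to sign, this leaves the following
possibilities.
$$
\begin{array}{l|l|l|l}
R_F&\text{hidden roots}&\text{labels at }x&\text{name}\\ \hline
A_1\times A_1&\text{none}&\beta,\gamma&\text{square or biangle}\\
A_2&\text{one}&\beta,\gamma&\text{triangle}\\
A_2&\text{none}&\beta,\gamma,\beta+\gamma&\text{type $A$}\\
B_2&\text{one long}&\beta,\gamma,\beta+\gamma&\text{type $C$}\\
B_2&\text{one short}&\beta,\gamma,(\beta+\gamma)/2&\\
B_2&\text{none}&\text{four}&\\
G_2&\text{none, one, or two orthogonal}&\text{six, five or four}&
\end{array}
$$
Squares, biangles and triangles are the graphs of $S^2\times S^2$,
$S^4$ and $\CC P^2$. We call them \emph{thin}. In a triangle with
$\ca{\gamma}{\beta}_x=\pm1$, the third side has label $\gamma\mp\beta$.
In a face of type $C$, the labels $\beta$ and $\gamma$ are short and
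orthogonal, and $\beta+\gamma$ is long.

\begin{lemma}\label{lem:rigid}
A linear bijection between two label sets in the table preserves the
Cartan integers, unless both faces are thin or each is of type $A$ or
$C$.
\end{lemma}

\begin{proof}
In the fifth row the linear relation singles out the short label. In
the last two rows, the convex hull of the labels is one of the
following: a square, with labels at the midpoints of its sides; a
regular hexagon; or a rectangle of fixed shape, with labels trisecting
two of its sides. A linear bijection of label sets respects these
features, so it is a similarity.
\end{proof}

\subsection{Necessity of the conditions}
\label{ssec:2.3}

Let $\Gamma$ be a generic projection of a homogeneous graph
$\Gamma(\Delta,H)$. By genericity the two graphs have the same faces of
rank two, which gives (H1). The space $P\oplus\RR\alpha$ is the
isomorphic image of a space spanned by three roots, and an invariant
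inner product on that space gives (H2). In (H3), $\rho$ and $\alpha$
lift to roots whose difference is a root. If this difference were not a
label, then a label would be the sum of two roots which are not labels,
contrary to closedness.

Each instance of (H2) and (H3) can be checked inside one face of rank
three. Therefore a graph whose faces of rank at most three are
homogeneous satisfies (H1)--(H3).

\section{Parallel Transport}
\label{sec:3}

In this section we assume (H1) and (H2). For $\alpha\in\Psi_p$ and
$q=p\alpha$, the reflections of the faces containing this edge combine
into a bijection
$$\theta_\alpha:\Psi_p\to\Psi_q\;,\qquad
\theta_\alpha\beta=\beta-\ca{\beta}{\alpha}_p\,\alpha\;.$$
Its inverse is the transport from $q$ to $p$.

\begin{theorem}\label{th:parallel}
The Cartan integers are parallel:
$$\ca{\theta_\alpha\beta}{\theta_\alpha\gamma}_q=\ca{\beta}{\gamma}_p
\quad\text{for all }\alpha,\beta,\gamma\in\Psi_p\;.$$
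\end{theorem}

\subsection{First reductions}

We abbreviate $\theta_\alpha\beta$ to $\beta'$, and omit the subscript
$p$. By (H2), $\ca{\cdot}{\alpha}$ is linear on the labels of each face
$F$ of rank two through $p$. So $\theta_\alpha$ maps them linearly onto
the labels of a face through $q$. We say that $\alpha$ \emph{preserves}
$F$ if this map preserves the Cartan integers. It does so if $\alpha$
is a label of $F$. By Lemma~\ref{lem:rigid} it also does so unless $F$
is thin or of type $A$ or $C$.

The vectors in (H2) generate a finite root system, because their
reflections preserve a lattice and an inner product. We will use the
following consequence.
\begin{itemize}
\item[$(*)$] Let $\beta,\gamma$ span a triangle, with
$\ca{\beta}{\gamma}=1$, and let $\delta$ be a label outside its plane.
If $\delta$ is orthogonal to neither $\beta$ nor $\gamma$, then
$\ca{\delta}{\beta}=\ca{\delta}{\gamma}$ and
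$\ca{\beta}{\delta}=\ca{\gamma}{\delta}$.
\end{itemize}
Indeed, $\beta$, $\gamma$ and $\beta-\gamma$ are roots of the same
length, so their non-zero inner products with $\delta$ have the same
absolute value.

\subsection{Transport along a side of a triangle}

\begin{lemma}\label{lem:side}
If $\alpha$ and $\gamma$ span a triangle at $p$, then $\alpha$
preserves every face $F$ of rank two through $p$ which has $\gamma$ as
a label.
\end{lemma}

\begin{proof}
We may assume that $\alpha$ is not a label of $F$, that $F$ is thin or
of type $A$ or $C$, and that $\ca{\gamma}{\alpha}=1$. Put $r=p\gamma$.
The side joining $q$ to $r$ has label $u=\gamma'=\gamma-\alpha$. For a
label $\beta\neq\pm\gamma$ of $F$, let
$$a=\ca{\beta}{\alpha}\;,\qquad b=\ca{\beta}{\gamma}\;,\qquad
c=\ca{\beta'}{u}_q\;.$$
Transporting $\beta$ to $r$ directly, and through $q$, gives two labels
at $r$:
$$y_1=\beta-b\gamma\;,\qquad y_2=\beta-a\alpha-cu\;.$$

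Suppose first that $a\neq0$. By $(*)$, applied at $p$ and at $q$, we
have $b,c\in\{0,a\}$. If $b=a$ and $c=0$, then $y_1=\beta'-au$ belongs
to the face spanned by $\beta'$ and $u$. Reflecting in $u$, we find the
label $\beta'+au$ at $q$. Hence $\beta+a\gamma$ is a label of $F$ at
$p$. Its Cartan integer with $\gamma$ is $3a$, which is impossible in
$F$. The case $b=0$, $c=a$ is excluded by exchanging $p$ and $q$. Thus
$b=c$. The ratio $|\beta|/|\gamma|=|\beta|/|\alpha|$ is determined by
the face spanned by $\alpha$ and $\beta$, so it is the same at $p$ and
at $q$. Therefore $\alpha$ preserves $F$.

A face of type $A$ or $C$ has two labels which differ by $\gamma$, and
one of them has $a\neq0$. So we are left with the case where $F$ is
thin and $a=0$. We must show that $b=c$. First,
\begin{equation}\label{eq:zero}
b=0\ \Longleftrightarrow\ c=0\;.
\end{equation}
Otherwise $y_1$, $y_2$ and one of $u,\gamma$ would be the labels of
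three edges at $r$ in a thin face. After changing the sign of $\beta$,
it remains to exclude $b=1$, $c=-1$.

If the face spanned by $\alpha$ and $\beta$ has a third label $\delta$,
then $\ca{\delta}{\alpha}\neq0$. By what we have proved, $\alpha$
preserves the face spanned by $\delta$ and $\gamma$. Since $\beta$ is a
linear combination of $\alpha$ and $\delta$, it follows from (H2) that
$b=c$.

So $\alpha$ and $\beta$ span a square or a biangle. Put $s=p\beta$ and
$t=q\beta=s\alpha$. There is a triangle $p,s,r$, whose side $sr$ has
label $\gamma-\beta$, and a triangle $q,t,r$, whose side $tr$ has label
$\beta+u$. Now apply \eqref{eq:zero} with the roles of $\alpha$ and
$\beta$ exchanged. It shows that $\alpha$ and $\gamma-\beta$ span a
triangle at $s$. The third side of this triangle joins $t$ to $r$ and
has label $\gamma-\beta\mp\alpha$.

With the upper sign this label is $u-\beta$. It lies in the plane of
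the triangle $q,t,r$ but is not one of its labels, a contradiction.
With the lower sign we have at $r$ the labels $\delta_1=\beta+u$ and
$\delta_2=\gamma-\beta+\alpha$, and
$$\delta_1+\delta_2=2\gamma\;.$$
At $r$, the label $u$ spans a triangle with each of $\gamma$ and
$\delta_1$, and $\gamma-\beta$ spans a triangle with each of $\gamma$
and $\delta_2$. By (H2), $\delta_1$, $\delta_2$ and $\gamma$ have the
same length in the face containing them. This is impossible, since
$\delta_1\neq\delta_2$.
\end{proof}

\subsection{Thin faces}

\begin{lemma}\label{lem:thin}
Every $\alpha\in\Psi_p$ preserves every thin face through $p$.
\end{lemma}

\begin{proof}
If the face and its image both have vanishing Cartan integers there is
nothing to prove. By the symmetry between $p$ and $q$, we may therefore
assume that the face is a triangle spanned by $\beta,\gamma$, with
$\ca{\gamma}{\beta}=1$, and that $\alpha$ is outside its plane. Put
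$s=p\beta$ and $y=q\beta'$. It is enough to show that
$\gamma'-\beta'\in\Psi_y$. In the face spanned by $\alpha$ and $\beta$
we have $y=s_\alpha s_\beta\,p=s_\alpha(s)$.

Suppose $\alpha\in\Psi_s$. Then $y=s\alpha$, and
$\alpha=\theta_\beta\delta$ with $\delta=s_\beta\alpha\in\Psi_p$. By
Lemma~\ref{lem:side} and (H2),
$$\ca{\gamma-\beta}{\alpha}_s=\ca{\gamma}{\delta}
=\ca{\gamma}{\alpha}-\ca{\beta}{\alpha}\;.$$
So the transport of $\gamma-\beta$ from $s$ to $y$ is $\gamma'-\beta'$.
If $\alpha\in\Psi_{p\gamma}$ we exchange $\beta$ and $\gamma$.

In the remaining case $\alpha$ is orthogonal to neither $\beta$ nor
$\gamma$. Then $\gamma'-\beta'=\gamma-\beta$ by $(*)$, and $y=s$ by
\eqref{eq:action}. So $\gamma'-\beta'$ is again a label at $y$.
\end{proof}

\subsection{Faces of types $A$ and $C$}

The next lemma completes the proof of Theorem~\ref{th:parallel}.

\begin{lemma}
Every $\alpha\in\Psi_p$ preserves every face of type $A$ or $C$ through
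$p$.
\end{lemma}

\begin{proof}
By symmetry we may assume that the face $F$ is of type $C$ at $p$, with
short labels $\beta,\gamma$ and long label $z=\beta+\gamma$, and that
$\alpha$ is outside its plane. We must show that $z'$ is long.

Suppose $\ca{z}{\alpha}\neq0$. Then $\alpha$ is not orthogonal to one
of the short labels, say $\beta$. The ratio $|z|/|\beta|$ is determined
by the faces which $\alpha$ spans with $z$ and with $\beta$. So it is
the same at $q$, and $\alpha$ preserves $F$.

Now let $\ca{z}{\alpha}=0$, and put $s=p\beta$. If
$\alpha\notin\Psi_s$, then
$\ca{\beta}{\alpha}=-\ca{\gamma}{\alpha}\neq0$. As $\beta\perp\gamma$
and $\alpha$ is outside their plane, the lines of $\alpha$ and $\beta$
meet at $60^\circ$. The face they span is not of type $G_2$, by (H2),
since $\gamma$ is not orthogonal to it. It has a hidden root, so it is
a triangle, and Lemma~\ref{lem:side} applies.

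Thus we may assume that $\alpha\in\Psi_s$. Put
$\delta=s_\beta\alpha\in\Psi_p$. By (H2),
\begin{equation}\label{eq:even}
\ca{z}{\delta}=\ca{z-2\beta}{\alpha}=-2\ca{\beta}{\alpha}
=\ca{\gamma}{\alpha}-\ca{\beta}{\alpha}\;.
\end{equation}
We claim that $\beta$ preserves the face $F_1$ spanned by $z$ and
$\delta$. Since $\ca{z}{\delta}$ is even, $F_1$ is not of type $A$. By
Lemmas~\ref{lem:rigid} and~\ref{lem:thin} we may assume it is of type
$C$. If $z$ were short in $F_1$, then \eqref{eq:even} would give
$\delta\perp z$ and $\delta=\alpha\perp\beta$. The long label
$\lambda=z\pm\delta$ would then have $\ca{\beta}{\lambda}=1/2$, which
is absurd. So $z$ is long in $F_1$. As $\ca{z}{\beta}\neq0$, the claim
follows from the first case of this proof.

We have $\theta_\beta z=\gamma-\beta$ and $\theta_\beta\delta=\alpha$.
By the claim and \eqref{eq:even}, the transport of $\gamma-\beta$ from
$s$ to $s\alpha=q\beta'$ is $\gamma'-\beta'$. On the other hand, the
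labels at $q\beta'$ in the plane of $\beta'$ and $\gamma'$ are, up to
sign,
$$\beta'\;,\quad\gamma'-k\beta'\;,\quad\gamma'-(k+1)\beta'\;,\qquad
\text{where }k=\ca{\gamma'}{\beta'}_q\in\{0,-1,-2\}\;.$$
Hence $k=0$, and $z'$ is long.
\end{proof}

\section{The Weyl Group of the Graph}
\label{sec:4}

\begin{theorem}\label{th:weyl}
A labelled graph which satisfies {\rm(H1)} and {\rm(H2)} is a generic
projection of a Weyl graph.
\end{theorem}

\subsection{The root system}

Fix a vertex $p$ and write $\Psi=\Psi_p$. Let $E$ be the vector space
with generators $[\beta]$, $\beta\in\Psi$, and relations
$[-\beta]=-[\beta]$. Define $\varepsilon:E\to V$ and involutions
$S_\alpha$ of $E$ by
$$\varepsilon[\beta]=\beta\;,\qquad
S_\alpha[\beta]=[\beta]-\ca{\beta}{\alpha}[\alpha]\;.$$
A word $(\alpha_1,\dots,\alpha_k)$ in $\Psi$ determines a path from
$p$: its $i$-th edge has as label the transport of $\alpha_i$ along the
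first $i-1$ edges. By Theorem~\ref{th:parallel} and induction on $k$,
the transport of $\beta$ along this path is
\begin{equation}\label{eq:transport}
\varepsilon(S_{\alpha_1}\cdots S_{\alpha_k}[\beta])\;.
\end{equation}

Let $\hV$ be the quotient of $E$ by the intersection of the kernels of
the maps $\varepsilon g$, where $g$ runs over the group generated by
the $S_\alpha$. Then $\varepsilon$ induces a surjection $\pi:\hV\to V$.
The $S_\alpha$ induce maps $s_\alpha$, which generate a group $W$, and
\begin{equation}\label{eq:faithful}
\bigcap_{w\in W}\ker(\pi w)=0\;.
\end{equation}
We identify $\Psi$ with its image in $\hV$, and put $R=W\Psi$.

Finitely many of the maps $\pi w$ embed $\hV$ in a power of $V$. By
\eqref{eq:transport}, each of them sends $R$ into the finite set of
labels of $\Gamma$. Hence $R$ and $W$ are finite. For a $W$-invariant
inner product, $s_\alpha$ is the orthogonal reflection in $\alpha$.
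Since $R$ lies in the integral span of $\Psi$, it is a root system,
possibly non-reduced. The Cartan integers of $\Psi$ in $R$ are those at
$p$.

\subsection{Marked vertices}

Let $\M$ be the set of pairs $(x,w)$, where $x$ is the end of the path
of a word and $w=s_{\alpha_1}\cdots s_{\alpha_k}$. Every vertex and
every $w\in W$ occurs in such a pair. For $(x,w)\in\M$, the map
$\pi w:\Psi\to\Psi_x$ is a bijection which preserves Cartan integers.
Each $\alpha\in\Psi$ defines an involution of $\M$, written on the
right:
$$(x,w)\tau_\alpha=\bigl(x\,\pi(w\alpha),\;ws_\alpha\bigr)\;.$$

By a \emph{plane} we now mean a plane $Q\subset\hV$ spanned by two
elements of $\Psi$. Let $R_Q$ be the root system generated by
$\Psi\cap Q$.

\begin{lemma}\label{lem:plane}
Let $(x,w)\in\M$. Then $\pi w$ maps $Q$ isomorphically onto the plane
$P$ of a face $F$ through $x$. It maps $\Psi\cap Q$ onto
$\Psi_x\cap P$, and $R_Q$ onto $R_F$.
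\end{lemma}

\begin{proof}
Let $\alpha,\beta\in\Psi$ span $Q$. Their images are labels of
different edges, so they span a plane $P$. If $\gamma\in\Psi$ has its
image in $P$, then the Cartan matrix of $\alpha,\beta,\gamma$ is
singular. Since $\hV$ is Euclidean, $\gamma\in Q$. Finally, $\pi w$
intertwines the reflections, because it preserves Cartan integers.
\end{proof}

Let $R'$ be the union over all planes of the sets $R_Q\setminus\Psi$.
Each $R_Q$ is reduced, so no element of $R'$ is proportional to an
element of $\Psi$.

Consider a word in $\Psi\cap Q$ with product $u$. By
\eqref{eq:action}, the corresponding product of the $\tau$'s sends
$(x,w)$ to $(\bar ux,wu)$, where $\bar u$ is the element of the Weyl
group of $F$ which corresponds to $u$. So the Weyl group of $R_Q$ acts
on $\M$. Write $\tau_\rho$ for the action of $s_\rho$. For $\rho\in R'$
we get
\begin{equation}\label{eq:hidden}
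(x,w)\tau_\rho=(x,ws_\rho)\;.
\end{equation}
In particular $\tau_\rho$ depends only on the line $\RR\rho$, and not
on $Q$.

\begin{lemma}\label{lem:hidden}
If $\rho\in R'$, then $s_\rho\Psi=\Psi$.
\end{lemma}

\begin{proof}
Let $\rho\in R_Q$ and $(x,w)\in\M$. By \eqref{eq:hidden}, $(x,ws_\rho)$
is also in $\M$. So there is a permutation $h$ of $\Psi$, preserving
Cartan integers, such that
$$\pi w(h\gamma)=\pi w(s_\rho\gamma)\quad\text{for all }
\gamma\in\Psi\;.$$
It agrees with $s_\rho$ on $\Psi\cap Q$, and it fixes the elements of
$\Psi$ orthogonal to $Q$.

Let $h'$ be the permutation attached to $(x,w)\tau_\alpha$, for some
$\alpha\in\Psi$. Then $\pi w(h'\gamma)\equiv\pi w(h\gamma)$ modulo
$\pi(w\alpha)$. By Lemma~\ref{lem:plane}, $h'\gamma-h\gamma=m\alpha$
for some $m\in\RR$. For $\beta\in\Psi\cap Q$ we have
$$\ca{h'\gamma}{\beta}=\ca{\gamma}{s_\rho\beta}=\ca{h\gamma}{\beta}\;,$$
so $m\ca{\alpha}{\beta}=0$. If $m\neq0$, then $\alpha\perp Q$, and
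$h$ and $h'$ both fix $\alpha$. But then
$\ca{h'\gamma}{\alpha}=\ca{\gamma}{\alpha}=\ca{h\gamma}{\alpha}$, which
gives $2m=0$. Thus $h'=h$.

So $h$ does not depend on $(x,w)$, and \eqref{eq:faithful} gives
$h\gamma=s_\rho\gamma$.
\end{proof}

\subsection{The relations of the Weyl group}

Let $Y$ be the set of lines spanned by the elements of $\Psi\cup R'$.
We name a line by any root on it. Call a pair $(\gamma,\rho)$ of lines
in $Y$ \emph{good} if
$$s_\gamma\rho\in Y\qquad\text{and}\qquad
\tau_\gamma\tau_\rho\tau_\gamma=\tau_{s_\gamma\rho}\;.$$

\begin{lemma}\label{lem:good}
Every pair is good.
\end{lemma}

\begin{proof}
A pair contained in one $R_Q$ is good, so pairs from $\Psi$ are good.
If $\gamma\in R'$, then $s_\gamma$ preserves $\Psi$ by
Lemma~\ref{lem:hidden}, hence also $R'$. In that case the pair is good
by \eqref{eq:hidden} and the definition of the $\tau$'s.

There remains the case $\gamma\in\Psi$, $\rho\in R_Q\setminus\Psi$,
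$\gamma\notin Q$. Let $m$ be the order of $s_\gamma s_\rho$. If $m=2$,
then $\tau_\gamma$ and $\tau_\rho$ commute, because $(\rho,\gamma)$ is
good. If $m=3$, then the line of $\rho$ belongs to the root system
generated by $\gamma$ and $s_\rho\gamma\in\Psi$, so the pair is good. A
subsystem of type $G_2$ is always an irreducible component. Since $R_Q$
is irreducible and $\gamma\notin Q$, we are left with $m=4$ and $R_Q$
of type $A_2$ or $B_2$.

By the table we can write $\rho=s_\beta\alpha$ with
$\alpha,\beta\in\Psi\cap Q$, and in type $B_2$ we have
$\alpha\perp\rho$. Put $\alpha_1=s_\gamma\alpha$ and
$\beta_1=s_\gamma\beta$. These lines are in $Y$, and
$$s_\gamma\rho=s_{\beta_1}\alpha_1\;,\qquad
\tau_\gamma\tau_\rho\tau_\gamma
=\tau_{\beta_1}\tau_{\alpha_1}\tau_{\beta_1}\;.$$
So it suffices that $(\beta_1,\alpha_1)$ be good. This is known unless
$\beta_1\in\Psi$ and $\alpha_1\in R'$.

In type $A_2$ we then use the good pair $(\alpha_1,\beta_1)$. The lines
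$s_{\beta_1}\alpha_1$ and $s_{\alpha_1}\beta_1$ coincide, and
$\tau_{\alpha_1},\tau_{\beta_1}$ satisfy the braid relation because
$\tau_\alpha,\tau_\beta$ do.

In type $B_2$, the reflections in $\alpha,\beta,\gamma$ generate the
Weyl group of $B_3$, with root lines $e_i$ and $e_i\pm e_j$. We may
take $Q$ to be spanned by $e_1,e_2$. As $\rho$ meets a root line
outside $Q$ at $45^\circ$, we may assume that the lines of
$\rho,\alpha,\gamma$ are $e_1$, $e_2$, $e_1\pm e_3$. Then
$\alpha_1=\alpha\in\Psi$, and we are done.
\end{proof}

Thus $Y$ is $W$-invariant, so it contains every root line.

It follows that $R$ is reduced. Otherwise it has a component of type
$BC_n$. Every $W$-orbit in $R$ meets $\Psi$, so $\Psi$ contains roots
$e_i$ and $2e_j$, and necessarily $i\neq j$. If the line $e_i-e_j$
comes from $R'$, then $e_j\in\Psi$ by Lemma~\ref{lem:hidden}. If it
comes from $\Psi$, then some $R_Q$ contains both $e_j$ and $2e_j$.
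Neither is possible. Hence
\begin{equation}\label{eq:split}
R=\Psi\sqcup R'\;.
\end{equation}

The relations in Lemma~\ref{lem:good} imply the Coxeter relations for
the $\tau$'s of a set of simple roots, and they express every other
$\tau_\rho$ as the appropriate conjugate of one of these. So
$s_\rho\mapsto\tau_\rho$ is a right action of $W$ on $\M$. It is
transitive, and it covers right multiplication on $W$. Therefore each
$w\in W$ marks exactly one vertex $f(w)$, and
\begin{equation}\label{eq:f}
f(s_\mu w)=\begin{cases}
f(w)\,\pi(\mu)\;,&\text{if }\mu\in w\Psi\;,\\
f(w)\;,&\text{if }\mu\in wR'\;.
\end{cases}
\end{equation}

\subsection{The action on the graph}

\begin{lemma}\label{lem:inj}
If $\mu,\nu\in R$ have proportional images in $V$, then $\mu=\pm\nu$.
\end{lemma}

\begin{proof}
Choose $w$ with $\nu\in w\Psi$. If $\mu\in w\Psi$, the assertion holds
because different edges at $f(w)$ have independent labels. Otherwise
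$s_\mu$ preserves $w\Psi$, by \eqref{eq:split} and
Lemma~\ref{lem:hidden}. Since $w\Psi$ spans $\hV$, it contains a root
$\gamma$ not orthogonal to $\mu$. The span of $\gamma$ and
$s_\mu\gamma$ contains $\mu$, so its image contains $\pi(\nu)$. By
Lemma~\ref{lem:plane} this span contains $\nu$, and $\pi$ is injective
on it. Thus $\mu=\pm\nu\in w\Psi$, a contradiction.
\end{proof}

By this lemma, $\mu\in w\Psi$ if and only if $\pi(\mu)$ is a label at
$f(w)$. So the right hand side of \eqref{eq:f} depends only on $\mu$
and the vertex $f(w)$. Hence left multiplication descends to a
transitive action of $W$ on the vertices of $\Gamma$. The reflection
$s_\mu$ moves a vertex along the edge with label $\pi(\mu)$ if there is
one, and fixes it otherwise.

Let $H$ be the stabilizer of $p$. Then $\Gamma$ is the projection of
$\Gamma(R,H)$, and $R_H=R'$. The projection is generic by
Lemma~\ref{lem:plane}. This proves Theorem~\ref{th:weyl}.

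\section{Homogeneous Spaces}
\label{sec:5}

\subsection{Proof of Theorem~\ref{th:main}}

Necessity was shown in Section~\ref{ssec:2.3}. Assume (H1)--(H3). By
Section~\ref{sec:4}, we only have to show that $R'$ is closed.

Suppose that $\rho,\sigma\in R'$ and $\alpha=\rho+\sigma\in\Psi$. Since
$\ca{\rho}{\alpha}+\ca{\sigma}{\alpha}=2$, we may assume that
$\ca{\rho}{\alpha}>0$. We have $s_\rho\alpha\in\Psi$ but
$\alpha-\rho\notin\Psi$, so $\ca{\alpha}{\rho}\geq2$. Hence
$\ca{\rho}{\alpha}=1$ and $\sigma=-s_\alpha\rho$.

Let $\rho\in R_Q$. If $\alpha\in Q$, then $R_Q$ has two
non-proportional hidden roots of the same length, and this does not
occur in the table. So $\alpha\notin Q$. In particular $\alpha$ and
$\rho$ do not generate a system of type $G_2$, and
$\ca{\alpha}{\rho}=2$. The map $\pi$ is injective on
$Q\oplus\RR\alpha$, so (H3) says that $\pi(\sigma)$ is a label at $p$.
By Lemma~\ref{lem:inj}, $\sigma\in\Psi$, a contradiction.

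Finally, $\Psi$ spans the Euclidean space $\hV$, so the Cartan matrix
at $p$ has rank $\dim\hV$. If this rank is $\dim V$, then $\pi$ is an
isomorphism. Conversely, in a homogeneous graph the labels at a vertex
are roots which span $V$, so the rank is $\dim V$. \qed

\subsection{Proof of Theorem~\ref{th:manifold}}

Let $G$ be the adjoint group with roots $R$, and let $T_G$ be its
maximal torus. Let $K$ be the subgroup attached to $H$ in
Section~\ref{sec:2}. The images of the roots under $\pi$ are weights of
$T$, so $\pi$ is dual to a homomorphism $T\to T_G$. The resulting
action of $T$ on $G/K$ is a GKM action with graph $\Gamma$.

The real cohomology of $G/K$ is the $H$-invariant part of that of
$G/T_G$, so it vanishes in odd degrees. By the theorem of Goresky,
Kottwitz and MacPherson \cite{GKM}, both $H_T^*(M;\RR)$ and
$H_T^*(G/K;\RR)$ are isomorphic, by restriction to the fixed points, to
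the ring of maps $g$ from the vertices to $\SS(\ft^*)$ such that
$$g(x\alpha)-g(x)\in\alpha\,\SS(\ft^*)\quad\text{for all $x$ and all }
\alpha\in\Psi_x\;.$$
In both cases the equivariant Pontryagin class restricts at $x$ to the
product of the terms $1+\alpha^2$ over the edges at $x$. Both rings are
free over $\SS(\ft^*)$, and ordinary cohomology is the quotient by the
ideal generated by $\ft^*$. \qed

\subsection{Proof of Theorem~\ref{th:symmetric}}

Assume (1). All faces of rank two are thin, so the Cartan matrix of
three edges at a vertex is symmetric, with off-diagonal entries
$a,b,c\in\{0,\pm1\}$. Its determinant is
$$8+2abc-2(a^2+b^2+c^2)\;.$$
So it is positive definite unless $abc=-1$. In that case we could
change the signs of the labels to make all three entries $-1$, which is
excluded. This gives (H2). A hidden root has the form $\beta-\gamma$
with $\ca{\beta}{\gamma}=1$, and by $(*)$ its Cartan integer with a
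label outside its plane is $0$ or $\pm1$. So (H3) is vacuous, and
Theorem~\ref{th:main} applies.

Non-orthogonal elements of $\Psi$ have the same length, and $\Psi$
generates $R$. Hence $R$ is simply laced. Give the roots in $R'$ degree
$0$ and those in $\Psi$ degree $1$, modulo $2$. This degree is additive
on triples of roots. For two summands in $R'$ this is closedness, for
one summand in each set it is Lemma~\ref{lem:hidden}, and for two
summands in $\Psi$ it is $3$-independence. So the degree defines an
element of order at most two in $T_G$, whose centralizer has roots
$R'$. This gives (2).

Conversely, assume (2). The only simply laced root system of rank two
with more than two root lines is $A_2$, and in it the sum of two roots
of degree $1$ has degree $0$. So all faces of rank two are thin. Three
roots with pairwise Cartan integers $-1$ have sum zero, so they are not
independent. This gives (1). \qed

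\section{Examples}
\label{sec:6}

\subsection{Failure of positivity}

In $\RR^3$, let
$$a_1=(1,1,1),\quad a_2=(1,-1,-1),\quad a_3=(-1,1,-1),\quad
a_4=(-1,-1,1)\;.$$
Take the complete graph on $\{0,1,2,3,4\}$. Label the edge $0i$ by
$\pm a_i$, and the edge $ij$ by $\pm(a_i+a_j)$ for $1\leq i<j\leq4$.
The labels at the vertex $i\neq0$ are $a_i,2e_1,2e_2,2e_3$, so the
graph is $3$-independent.

Its faces of rank two are the six triangles $0ij$ and three squares on
$\{1,2,3,4\}$. Thus (H1) holds. However, $\ca{a_i}{a_j}_0=-1$ for all
$i\neq j$, so (H2) fails. The vertex $0$ lies on no square while the
other vertices do, so the graph is not a generic projection of any Weyl
graph.

\subsection{Failure of closedness}

Let $\Delta$ be the root system $B_3$, and let $H$ be generated by
$s_{e_1}$ and $s_{e_2}$. The graph $\Gamma(\Delta,H)$ has twelve
vertices and satisfies (H2). In a face of rank two the roots which are
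not labels form a closed set, unless they are two orthogonal pairs of
short roots. In that case the face is a biangle, hence the graph of
$S^4$. So (H1) holds.

At the identity coset, $\rho=e_1$ is a hidden root of the face spanned
by $e_3$ and $e_1-e_3$. The label $\alpha=e_1+e_2$ has
$\ca{\alpha}{\rho}=2$, but $\alpha-\rho=e_2$ is not a label. Thus (H3)
fails, and the graph is not a generic projection of a homogeneous
graph.

\subsection{A torus which is too small}

Let a torus of dimension four act on $(S^2)^5$ with five weights, any
four of which are independent. The faces of rank at most three are
cubes of the same dimension, so they are homogeneous. The Cartan matrix
at a vertex has rank five, so the graph is not homogeneous. The
construction of Section~\ref{sec:4} recovers the root system $A_1^5$,
and with it the missing circle.

\end{document}
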